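\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\def\Bx{\hfill$\Box$\medskip}
\def\Pf{\noindent{\bf Proof.} }
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\P{{\cal P}}
\def\F{{\cal F}}
\def\dist{\mathrm{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf LONG CYCLES OF RESTRICTED PERMUTATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}{\footnotesize\noindent
Let $\alpha$ be any of the four non-monotone patterns $132,213,231,312$.
We prove that the cycle lengths of a uniformly random $\alpha$-avoiding permutation of length $n$, divided by $n$, converge to the Poisson--Dirichlet law, exactly as for unrestricted permutations. For example, the proportion of $\alpha$-avoiding permutations having a cycle longer than $n/2$ tends to $\log 2$. We also show that long cycles are evenly spread over $\{1,\dots,n\}$, and that the same results hold for $132$-avoiding permutations with a prescribed number of fixed points.}
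\end{abstract}

\section{\large Introduction}

A permutation $\pi$ of $[n]=\{1,\dots,n\}$ {\it avoids} the pattern $\alpha\in S_m$ if no subsequence of $\pi(1)\cdots\pi(n)$ is in the same relative order as $\alpha$. Write $S_n(\alpha)$ for the set of such permutations and $S_n^k(\alpha)$ for the set of those with exactly $k$ fixed points. When $\alpha\in S_3$, the size of $S_n(\alpha)$ is the Catalan number $C_n$.

Avoidance is a property of $\pi$ as a word, while cycles belong to $\pi$ as a map. Robertson, Saracino and Zeilberger [RSZ] connected the two by showing that fixed points have the same distribution on $S_n(132)$, $S_n(213)$ and $S_n(321)$. Bijections and refinements are given in [Eli] and [EP], limit laws in [MP], [HRS] and [CP], and recent work on derangements in [Vat] and [DGPS]. The answers depend strongly on the pattern. A random $132$-avoiding permutation has one fixed point on average, whereas a random $231$-avoiding permutation has on the order of $n^{1/4}$ [HRS].

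Much less is known about long cycles. In 2007 Stanley asked for the number of $n$-cycles avoiding a pattern of length three; see [BC], and [AGL] for bounds. We know of no earlier result on the long cycles of a typical permutation avoiding such a pattern. For an unrestricted random permutation, the ordered cycle lengths divided by $n$ converge to the Poisson--Dirichlet law $PD(1)$ ([Kin], [VS]). We show that forbidding a non-monotone pattern of length three does not change this limit.

For distinct $z_1,\dots,z_k\in[n]$, the {\it induced permutation} $\pi[z_1,\dots,z_k]\in S_k$ sends $i$ to $j$ if $z_j$ is the first of these points to appear among $\pi(z_i),\pi^2(z_i),\dots$.

\begin{thm}\label{main}
Let $\alpha\in\{132,213,231,312\}$. Let $\pi$ be uniformly random in $S_n(\alpha)$, with cycle lengths $\ell_1\ge\ell_2\ge\cdots$. The following hold as $n\to\infty$.
\begin{enumerate}
\item The sequence $(\ell_1/n,\ell_2/n,\dots)$ converges in distribution to $PD(1)$.
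\item For fixed $k$ and independent uniform points $z_1,\dots,z_k\in[n]$, the law of $\pi[z_1,\dots,z_k]$ converges to the uniform law on $S_k$.
\item The maximum of $\frac1n\bigl|\,|C\cap[1,yn]|-y|C|\,\bigr|$, over all cycles $C$ of $\pi$ and all $y\in[0,1]$, tends to $0$ in probability.
\end{enumerate}
\end{thm}

The same limit is known for products of random transpositions [Sch] and for Mallows permutations of large band width [GP]. As in [Sch] and [DMZZ], our argument rests on invariance under transpositions. The difficulty is that the transpositions available to us exchange adjacent entries, and we must show that adjacent entries sit in the cycles like two independent points.

To do this, we read a Dyck path as a card shuffle (Section 2). We then show that the shuffle mixes by adapting the entropy method of Morris [Mor] (Sections 3 and 4). The patterns $132$ and $213$ also require a rigidity property of Brownian excursion (Section 5). Theorem \ref{main} is proved in Section 6. The monotone patterns $123$ and $321$ are not covered; see Section 7.

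\section{\large Dyck Paths, Switches, and Decks of Cards}

Let $w$ be a uniformly random Dyck path with up-steps $U_1,\dots,U_n$ and down-steps $D_1,\dots,D_n$, numbered from left to right. Let $u(t)$ and $d(t)$ count the up-steps and down-steps among the first $t$ steps, and let $h(t)=u(t)-d(t)$. Match the steps like parentheses, and put $\tau(i)=j$ when $U_i$ is matched with $D_j$. The map $w\mapsto\tau$ is the stack bijection onto $S_n(231)$ [Knu].

We multiply permutations from right to left. Let $\gamma(i)=n+1-i$. Theorem \ref{main} is unaffected by inverting $\pi$ or conjugating it by $\gamma$, so it is enough to treat $\pi=\rho\tau$ in two cases:
$$
\mbox{Case 231: } \rho=\mathrm{id},\ \omega=1;\qquad\quad
\mbox{Case 213: } \rho=\gamma,\ \omega=\tfrac12 .
$$
The number $\omega$ is the fraction of the path that we shall read.

The functions $e_n(x)=h(2nx)/\sqrt{2n}$, linearly interpolated, converge in distribution, in the uniform norm, to the normalized Brownian excursion $e$ [Kai]. Put $r=\lceil n^{0.45}\rceil$. Call a path {\it smooth} if its height varies by at most $r$ on every stretch of at most $n^{0.86}$ steps. Then $w$ is smooth with high probability, that is, with probability tending to $1$. This follows from Hoeffding's inequality, since a simple random walk of length $2n$ is a Dyck path with probability of order $n^{-3/2}$.

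\begin{defn}
Cut $w$ into consecutive triples of steps, starting from the left. A triple equal to $UUD$ or $UDU$ is a switch. To flip it is to replace one of these words by the other. If its up-steps are $U_i$ and $U_{i+1}$, its pair is $\{i,i+1\}$.
\end{defn}

A flip produces another Dyck path with the same switches, and with the same values of $u$ and $d$ at multiples of $3$. It exchanges the partners of $U_i$ and $U_{i+1}$, so it replaces $\pi$ by $\pi\circ(i\ \,i+1)$.

The {\it diagram} of $\pi$ is the directed graph on the $2n$ steps with {\it arcs} $U_i\to D_{\tau(i)}$ and {\it wires} $D_j\to U_{\rho(j)}$. Its cycles correspond to those of $\pi$.

\begin{defn}
A set $S\subseteq[n]$ is nearly invariant if $|\pi(S)\setminus S|\le4$. Given $S$, we color the step $U_i$, the wire entering it, and the arc leaving it black if $i\in S$, and white otherwise.
\end{defn}

If $S$ is nearly invariant, the color changes at no more than $8$ vertices. We use this repeatedly in the following form: {\it in any family of disjoint directed paths, all but $O(1)$ have a single color.}

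Let $t\le 2nx$, where $x<\omega$ is fixed. The {\it outer part} at time $t$ consists of the first $t$ steps together with, in Case 213 only, all steps from $D_{n+1-u(t)}$ to the end. In Case 213, let $t^*$ be the number of steps preceding $D_{n+1-u(t)}$, and put $h^*(t)=h(t^*)$. In Case 231 put $h^*=0$. In both cases let
$$q(t)=h(t)-h^*(t).$$
The edges crossing the boundary of the outer part are as follows.
\begin{itemize}
\item The $h(t)$ arcs open at time $t$ leave it. We number them by their {\it levels} $1,\dots,h(t)$, from the oldest to the newest.
\item In Case 213, the $h^*(t)$ arcs open at time $t^*$ enter it. An arc open at both $t$ and $t^*$ is regarded as leaving and then entering.
\item The $|q(t)|$ wires starting at $D_j$, for $j$ between $d(t)$ and $d(t)+q(t)$ with the smaller end excluded, enter it if $q(t)>0$ and leave it if $q(t)<0$.
\end{itemize}
Let $m_S(t)$ be the number of black arcs open at time $t$. Put $m_S^*(t)=m_S(t^*)$ in Case 213 and $m_S^*=0$ in Case 231. Entering and leaving edges are joined by disjoint paths, which gives our first lemma.

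\begin{lemma}\label{flux}
If $S$ is nearly invariant, the number of black wires among these $|q(t)|$ wires is $\mathrm{sgn}(q(t))\,(m_S(t)-m_S^*(t))+O(1)$.
\end{lemma}

We now describe the deck. In Case 231 let $\kappa(i)=i$. In Case 213 define $\kappa(i)$ by requiring that $D_{n+1-i}$ be matched with $U_{n+1-\kappa(i)}$. In both cases the diagram leads from $D_{\kappa(i)}$ to $U_i$, either by a wire or by a wire, an arc and a wire.

\begin{defn}
Suppose $q(t)>0$. A slot at time $t$ is an integer $i\le u(t)$ with $\kappa(i)>d(t)$. It is due at $D_{\kappa(i)}$. The $q(t)$ slots with $\kappa(i)\le d(t)+q(t)$ form the queue. The card in slot $i$ is the level of the arc by which the path starting at $U_i$ first leaves the outer part.
\end{defn}

Each entering edge leads to exactly one slot, and the entering wires lead to the queue. Hence the $h(t)$ slots hold the cards $1,\dots,h(t)$ in some order. While $q$ stays positive, the deck evolves by two rules, which are read directly from the diagram.
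\begin{itemize}
\item[(U)] An up-step $U_i$, ending at time $t$, creates the slot $i$, which holds the new highest card. Moreover $\kappa(i)\ge d(t)+q(t)$.
\item[(D)] A down-step removes the slot that is due. Its card overwrites the highest card, wherever that is. If its card is the highest card, it simply disappears.
\end{itemize}
In Case 213, which slot is due at which step is determined by the second half of $w$. In both cases, the path from a slot to its card meets no other slot.

\begin{lemma}\label{link}
Suppose $q>0$ on $[t,t']$, where $t$ and $t'$ are multiples of $3$. Let $\Omega$ be the oscillation of $h$ on $[t,t']$, plus its oscillation on $[t'^*,t^*]$ in Case 213. There are subsets $Y$ and $Y'$ of the queues at times $t$ and $t'$ such that
$$|Y|=|Y'|\ge q(t')-\Omega\qquad\mbox{and}\qquad |S\cap Y|=|S\cap Y'|+O(1)$$
for every nearly invariant $S$. They are unchanged by flipping a switch that lies among the first $2n\omega$ steps and outside $[t,t']$.
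\end{lemma}

\Pf From each slot in the queue at time $t'$, follow the diagram until it meets a slot of time $t$ (possibly the starting slot), or leaves by an arc opened after $t$ and still open at $t'$. These paths are disjoint. They are determined by the steps between $t$ and $t'$, the numbers $u(t)$ and $d(t)$, and, in Case 213, the second half of $w$.

At most $h(t')-\min_{[t,t']}h$ of the paths leave. A path that reaches a slot outside the queue of time $t$ corresponds to an arc that is open at $t^*$ and was opened after $t'^*$. There are at most $h(t^*)-\min_{[t'^*,t^*]}h$ such arcs, and none in Case 231. Let $Y'$ and $Y$ be the initial and final slots of the remaining paths.
\Bx

\section{\large Entropy and Random Matchings}

Let $\mu$ be a random bijection between two fixed sets of size $N$. Its {\it deficiency} is $\Delta(\mu)=\log N!-H(\mu)$, where $H$ is Shannon entropy. For a matching $M$ on $[N]$, let $\mu^M$ be obtained from the arrangement $\mu=(\mu_1,\dots,\mu_N)$ by exchanging the cards at the two ends of each edge of $M$, independently with probability $1/2$.

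The next lemma is a one-step form of the argument of Morris [Mor], adapted to matchings that miss some positions.

\begin{lemma}\label{entropy}
Let $2\le N'\le N$. Let $M$ be a random matching on $[N']$ that contains each pair with probability at least $p$. There is an absolute constant $c>0$ such that, for every law of $\mu$ and every $r\ge1$,
$$
\EE_M\,\Delta(\mu^M)\le\Delta(\mu)-\frac{c\,p\,r}{\log N}\Bigl(\Delta(\mu)-(N-N'+r)\log N\Bigr).
$$
Here $\Delta(\mu^M)$ is computed with $M$ fixed.
\end{lemma}

\Pf Write $\mu_{>k}=(\mu_{k+1},\dots,\mu_N)$ and $E_k=\log k-H(\mu_k\mid\mu_{>k})$. Then $0\le E_k\le\log N$ and $\Delta(\mu)=\sum_kE_k$. For $j\le k$, let $p_{j,k}$ be the law of $\mu_j$ given $\mu_{>k}$. Let
$$J(a,b)=H\bigl(\tfrac{a+b}2\bigr)-\tfrac12H(a)-\tfrac12H(b)$$
be the Jensen--Shannon divergence, which is convex in each argument.

Fix $M$ and put $\nu=\mu^M$. Let $\xi_k$ be the coin of the edge whose larger end is $k$. The pairs $(\mu,\xi)$ and $(\nu,\xi)$ determine each other, so $H(\nu)-H(\mu)$ is the mutual information $I(\xi;\nu)$. From $\nu$ and the coins $\xi_{>k}$ one recovers $\mu_{>k}$ and $\nu_k$. The chain rule therefore gives
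$$
H(\nu)-H(\mu)=\sum_kI(\xi_k;\nu\mid\xi_{>k})\ge\sum_kI(\xi_k;\nu_k\mid\mu_{>k})
=\sum_{\{j<k\}\in M}\EE\,J(p_{k,k},p_{j,k}).
$$
The average of $p_{1,k},\dots,p_{k,k}$ is the uniform law $v_k$ on the $k$ cards missing from $\mu_{>k}$. Averaging over $M$ and using convexity, we find that the expected gain in entropy is at least $p\sum_{k\le N'}k\,\EE J(p_{k,k},v_k)$.

Now $E_k$ and $\EE J(p_{k,k},v_k)$ are the averages of
$$
z\log z-z+1\qquad\mbox{and}\qquad\tfrac12\Bigl(z\log z-(1+z)\log\tfrac{1+z}2\Bigr),
$$
respectively, where $z\in[0,N]$ is the density of $p_{k,k}$ with respect to $v_k$. The ratio of the first function to the second extends continuously to $[0,\infty)$ and is $O(\log z)$ at infinity. Hence $\EE J(p_{k,k},v_k)\ge cE_k/\log N$. Finally,
$$\sum_{k\le N'}kE_k\ge r\bigl(\Delta(\mu)-(N-N'+r)\log N\bigr).$$
\Bx

Small deficiency will be used through the following lemma.

\begin{lemma}\label{sets}
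Fix $\epsilon>0$ and let $N$ be large. Let $g$ be a random permutation of a set $Z$ of size $N$. Fix a set $Y\subseteq Z$ and a family $\P$ of disjoint pairs in $Z$. With probability at least $1-(\Delta(g)+1)/(\epsilon^2N)$, every $T\subseteq Z$ with $|g(T)\setminus T|\le4$ satisfies
$$
\bigl|\,|T\cap Y|-f|Y|\,\bigr|\le\epsilon N,\qquad
\bigl|\,\#\{P\in\P:P\subseteq T\}-f^2|\P|\,\bigr|\le\epsilon N,
$$
where $f=|T|/N$.
\end{lemma}

\Pf Call $T$ bad if it violates one of the inequalities. A set containing each point independently with probability $f=s/N$ has size exactly $s$ with probability at least $1/(N+1)$. By Hoeffding's inequality, the bad sets thus form a proportion at most $4(N+1)e^{-2\epsilon^2N}$ of the sets of size $s$.

For uniform $g$ and $|T|=s$, we have $|g(T)\setminus T|\le4$ with probability at most $5N^8/\binom Ns$. So the event $B$ that this happens for some bad $T$ has uniform probability at most $e^{-\epsilon^2N}$. For general $g$, apply the standard inequality $\Delta(g)\ge\PP(B)\log(1/\PP_{\rm unif}(B))-\log2$.
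\Bx

\section{\large Shuffling the Deck}

Fix $x\in(0,\omega)$ and $\delta>0$. Put
$$W=3\lfloor n^{0.85}\rfloor,\qquad t_0=3\lfloor 2nx/3\rfloor,\qquad t_1=t_0+W.$$
The steps between times $t_0$ and $t_1$ form the {\it window at $x$}. Let $\P=\P(x,\delta)$ be the set of pairs of the switches lying in the last $\delta\sqrt n$ steps of the window. Let $f_S(x)$ be the proportion of the queue at time $t_0$ that belongs to $S$.

\begin{thm}\label{window}
Let $Y_0$ and $Y_1$ be subsets of the queues at times $t_0$ and $t_1$. Suppose they are chosen as functions of $w$ that do not change when a switch in the window is flipped. Let $\epsilon>0$. With high probability the following holds. If $q(t_0)\ge3\delta\sqrt n$, then $|\P|\ge\delta\sqrt n/20$, and every nearly invariant $S$ satisfies
\begin{align}
\bigl|\,|S\cap Y_i|-f_S(x)|Y_i|\,\bigr|&\le\epsilon\sqrt n\qquad(i=0,1),\label{one}\\
\bigl|\,\#\{P\in\P:P\subseteq S\}-f_S(x)^2|\P|\,\bigr|&\le\epsilon\sqrt n.\label{two}
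\end{align}
\end{thm}

\Pf {\it Step 1: passing to a simple random walk.} Let $t_2$ be an integer midway between $t_0$ and $2n\omega$. Condition on the steps up to time $t_0$ and on the steps after time $t_2$. These determine the deck at time $t_0$, and which slot is due at each down-step of the window.

Write $h_0=h(t_0)$ and $q_0=q(t_0)$. We may assume that $q_0\ge3\delta\sqrt n$ and that both conditioned pieces are smooth. By the convergence to $e$, we may also assume that $h_0$ and $h(t_2)$ lie in $[\sqrt n/K,K\sqrt n]$ for a large constant $K$. The constants below may depend on $x$, $\delta$ and $K$.

By the reflection principle and the local limit theorem, there are at least $c\,2^{t_2-t_0}/\sqrt n$ ways to fill in the missing steps. At most $C\,2^{t_2-t_1}/\sqrt n$ of them begin with any given $W$ steps. So the law of the window has bounded density with respect to $W$ independent fair steps. For fair steps each triple is a switch with probability $1/4$, and the bound on $|\P|$ follows. In Steps 2--4 we take the steps of the window to be independent and fair.

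\medskip
{\it Step 2: movable cards.} Let $m=q_0-3r$. Cut the window into {\it rounds} of $3m$ steps, followed by a remainder. The number of rounds is at least $cn^{0.35}$.

Declare the walk {\it stopped} in the first round (or remainder) in which its height at a multiple of $3$ differs from $h_0$ by more than $r$. Until then, $h$ stays within $r+2$ of $h_0$, and $h^*$ stays within $r$ of $h^*(t_0)$. Thus $q\ge m$.

Call a card {\it high} if it exceeds $h_0-2r$, and {\it low} otherwise. There are never more than $4r$ high cards, and low cards are never overwritten. Call a low card {\it movable} if at time $t_0$ it lies in a slot $i$ with $\kappa(i)\le d(t_0)+W$. The other low cards stay in their slots throughout the window. By smoothness, at most $r$ slots outside the queue at time $t_0$ satisfy this inequality. So the number $N$ of movable cards satisfies
$$q_0-4r\le N\le q_0+r.$$

At the start of a round, the slots due at the next $m$ down-steps already exist, because $q\ge m$. Each of them holds a movable card or a high card. Call those holding movable cards {\it active}. Their number $N'$ is at least $m-4r$, so $N-N'\le8r$.

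\medskip
{\it Step 3: one round.} Number the down-steps from the start of the round, continuing the walk beyond the round if necessary. A switch has {\it type} $(j,k)$ if its own down-step is the $j$th, and its other up-step is matched with the $k$th. The type does not depend on the state of any switch. The numbers $j$ and $k$ of distinct switches are all distinct, since the down-step of a switch is always matched inside that switch.

Call a switch {\it usable} if $k\le m$ and the slots due at the $j$th and $k$th down-steps are both active. The usable switches define a matching $M$ on the active slots. If the walk is not stopped, the round contains at least $m$ down-steps, so $M$ is determined within the round.

Every pair of active slots belongs to $M$ with probability at least $cm^{-3/2}$. Indeed, type $(j,k)$ occurs if, after its $(j-1)$st down-step, the walk does the following. It makes at most two up-steps to reach a multiple of $3$, then a switch, then a Dyck path with $k-j-1$ down-steps, and then one more down-step. This has probability at least $\frac1{32}C_{k-j-1}4^{-(k-j-1)}$.

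Consider a usable switch of type $(j,k)$, and let $a$ and $b$ be the movable cards in its two active slots. By (U), its up-steps create two slots, and neither is due during the first $m$ down-steps. By (D), the $j$th down-step puts $a$ into one of these new slots, and the $k$th puts $b$ into the other. The state of the switch decides which goes where, and it affects nothing else. Therefore {\it flipping a usable switch has the same effect on the deck at the end of the round as exchanging $a$ and $b$ at its start.}

\medskip
{\it Step 4: the deficiency becomes small.} Let $\F_s$ record the steps of the first $s$ rounds, except for the states of the usable switches. By Step 3 and induction, $\F_s$ determines the slots of all non-movable cards at the end of round $s$. Flipping usable switches does not change the record. So, given $\F_s$, their states are independent and fair.

Let $\Delta_s$ be the deficiency of the arrangement of the movable cards in their slots after round $s$, conditionally on $\F_s$. Put $\Delta_s=0$ if the walk has been stopped.

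Given $\F_{s-1}$, the steps of round $s$ are independent of the current arrangement $\mu$. If the walk is not stopped, then given $\F_s$ the new arrangement is $\mu^M$, up to a fixed renaming of slots. In all cases $\Delta_s\le\Delta(\mu^M)$. Number the active slots first and apply Lemma \ref{entropy} with $p=cn^{-3/4}$. We obtain
$$
\EE\Delta_s\le(1-\theta)\,\EE\Delta_{s-1}+9\theta r\log N,\qquad\theta\asymp\frac{n^{-0.3}}{\log n}.
$$
Since $\Delta_0=\log N!$ and there are at least $cn^{0.35}$ rounds, the final expected deficiency is $O(r\log n)=o(\sqrt n)$. Recording all the steps of the remainder does not increase it. By Step 1, the same bound holds for the Dyck path.

\medskip
{\it Step 5: the return map.} Condition also on the record and on all steps outside the window. The states of the usable switches are still independent and fair, and $Y_0$, $Y_1$ and $\P$ are now fixed. With high probability the walk has not been stopped and the deficiency is $o(\sqrt n)$.

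Let $Z$ be the set of slots holding movable cards at time $t_1$, and let $\mu$ send each slot of $Z$ to its card. For a movable card $a$, follow the diagram from the arc at level $a$ until it reaches a slot in $Z$, and call that slot $\beta(a)$. Along the way, this path can pass through the outer part only from a slot holding a non-movable card to the arc of that card. Hence $\beta$ is a fixed bijection.

The first-return map of $\pi$ to $Z$ is $g=\beta\circ\mu$, so $\Delta(g)=o(N)$. If $S$ is nearly invariant, then $T=S\cap Z$ satisfies $|g(T)\setminus T|\le4$. We can therefore apply Lemma \ref{sets}, after making three observations.

First, every slot in the queue at time $t_1$ holds a movable card or a high card. So all but $4r$ elements of $Y_1$ lie in $Z$.

Second, by (U) and the bound $q\ge m>\delta\sqrt n$, both members of each pair in $\P$ are still slots at time $t_1$. They were created in the window, so they hold movable or high cards. Thus all but $4r$ of these pairs lie in $Z$.

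Third, send each slot in the queue at time $t_0$ that holds a movable card $a$ to $\beta(a)$. This is a fixed injection into $Z$. It is undefined on at most $4r$ slots, and it misses at most $r$ elements of $Z$. It preserves color with $O(1)$ exceptions. Consequently $|T|/N=f_S(x)+o(1)$, and $Y_0$ may be replaced by its image in $Z$.

Lemma \ref{sets}, applied once to $Y_1\cap Z$ and once to the image of $Y_0$, now gives (\ref{one}) and (\ref{two}).
\Bx

\section{\large A Rigidity Property of Brownian Excursion}

Theorem \ref{window} needs a long queue. In Case 213 the queue empties whenever $e(x)=e(1-x)$, and the following lemma lets us pass these times. For $s\le s'$, write
$$\dist(s,s')=\dist(s',s)=e(s)+e(s')-2\min_{[s,s']}e,$$
and let ${\cal Z}=\{s\in(0,1):e(s)=e(1-s)\}$.

\begin{lemma}\label{rigid}
Almost surely $e$ has the following property. Suppose that a function $M:[0,1]\to\mathbb R$ satisfies $|M(s)-M(s')|\le\dist(s,s')$ for all $s,s'$, and that
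$$F(s)=\frac{M(s)-M(1-s)}{e(s)-e(1-s)}$$
is locally constant on $(0,1)\setminus{\cal Z}$. Then $F$ is constant.
\end{lemma}

\Pf Consider a compact subinterval of $(0,\frac12)$ or of $(\frac12,1)$, traversed in either direction. On it, the law of $(e(s),e(1-s))$ is absolutely continuous with respect to that of a planar Brownian motion $(B_1,B_2)$ whose starting point has a positive density. We deduce two facts.

\medskip
{\it Fact 1. Almost surely, no one-sided local minimum of $e$ lies in $\cal Z$.}

The time $\frac12$ is almost surely not such a minimum. Any other such time is a running minimum of $e$, seen forwards or backwards from a nearby rational time. So let $I$ be the running minimum of $B_1$, and put $X=B_1-I\ge0$ and $Y=B_2-I$. We must show that $(X,Y)$ does not hit the origin.

The function $V=\log|X+iY|+\arg(X+iY)$ is harmonic. On the line $X=0$ it satisfies $\partial_XV+\partial_YV=-1/Y+1/Y=0$. By It\^o's formula, $V$ is therefore a continuous local martingale until the origin is hit. Such a process cannot tend to $-\infty$, which proves Fact 1.

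\medskip
For rational $x\in(0,1)$ with $x\ne\frac12$, and for $0<y<e(x)$, let $a(y)$ be the last time before $x$, and $b(y)$ the first time after $x$, at which $e=y$.

\medskip
{\it Fact 2. Almost surely, for almost every $y$,}
\begin{equation}\label{still}
\liminf_{y'\uparrow y}\frac{\dist(1-a(y),\,1-a(y'))}{y-y'}=0,
\end{equation}
{\it and the same holds for $b$.}

Let $T_y$ be the time at which $B_1$ first descends to the level $y$, and let $\eta>0$. Consider the event that $B_2$ oscillates by at most $\eta/k$ on $[T_y,T_{y-1/k}]$. By scaling, its probability is positive and independent of $k$. By the strong Markov property and Blumenthal's zero--one law, it occurs for infinitely many $k$ almost surely. Now $a(y)$ is a first passage time of $e$ from any rational time slightly to its right, and similarly for $b(y)$ on the left. Fact 2 follows from absolute continuity and Fubini's theorem.

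\medskip
Now let $M$ be as in the statement. Since $\dist(a(y),b(y))=0$, we may define $\Phi_x(y)=M(a(y))=M(b(y))$. This function is $1$-Lipschitz.

Suppose $a$ is continuous at $y$. By Fact 1, $F$ has a constant value $f$ near $a(y)$, and there $M(s)-fe(s)=M(1-s)-fe(1-s)$. For $y'$ near $y$ this gives
$$
|\Phi_x(y)-\Phi_x(y')-f\,(y-y')|\le(1+|f|)\,\dist(1-a(y),1-a(y')).
$$
By (\ref{still}), $\Phi_x'(y)=F(a(y))$ for almost every $y$. Likewise $\Phi_x'(y)=F(b(y))$ for almost every $y$.

Almost surely the local minima of $e$ have distinct values, so at {\it every} level $y$ at least one of $a$ and $b$ is continuous. By Fact 1, the corresponding function $F\circ a$ or $F\circ b$ is constant near $y$. Hence $\Phi_x$ is locally affine, and therefore affine, on $(0,e(x))$. Letting $y\uparrow e(x)$ shows that its slope is $F(x)$.

For two rationals $x<x'$, the functions $\Phi_x$ and $\Phi_{x'}$ agree below the positive level $\min_{[x,x']}e$. Thus $F(x)=F(x')$, and $F$ is constant.
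\Bx

\section{\large Long Cycles of 231- and 213-Avoiding Permutations}

We first show that a nearly invariant set has the same density everywhere.

\begin{thm}\label{even}
Fix a rational $x_0\in(0,\omega)$ and $\delta,\epsilon>0$. With high probability, every nearly invariant set $S$ has the following properties.
\begin{enumerate}
\item $\bigl|\,|S\cap[1,yn]|-y|S|\,\bigr|\le\epsilon n$ for all $y\in[0,1]$.
\item If $q\ge3\delta\sqrt n$ at the start of the window at $x_0$, then the proportion of the pairs in $\P(x_0,\delta)$ contained in $S$ is within $\epsilon$ of $(|S|/n)^2$.
\end{enumerate}
\end{thm}

\Pf Suppose that, along a subsequence, a violating set exists with probability bounded away from $0$. By Skorokhod's representation theorem, we may assume that $e_n\to e$ uniformly, almost surely.

We apply Theorem \ref{window} countably many times. We apply it to the window at $x_0$ with the given $\delta$. We also apply it, with all rational values of its parameter $\delta$, to the windows at each pair of rationals $x<x'$. There we use the sets that Lemma \ref{link} provides between the end of the first window and the start of the second, taking them to be empty when that lemma does not apply.

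In Case 213 we do the same for the mirror image of $w$. This is again a uniform Dyck path, and its diagram is that of $w$ with all edges reversed. In particular, the two paths have the same nearly invariant sets of arcs.

Pass to a further subsequence along which, almost surely, the errors in all these applications are $o(\sqrt n)$ and the lower bound on $|\P|$ eventually holds. With positive probability, violating sets $S=S(n)$ exist for infinitely many $n$. Fix such an outcome for which Lemma \ref{rigid} also holds, $e$ is positive on $(0,1)$, and $\cal Z$ has measure zero.

Let $M_n(x)=m_S(2nx)/\sqrt{2n}$. Between times $t<t'$, the set of open arcs changes by $h(t)+h(t')-2\min_{[t,t']}h$ arcs. By the Arzel\`a--Ascoli theorem, a subsequence of $M_n$ therefore converges uniformly to a function $M$ with $|M(s)-M(s')|\le\dist(s,s')$.

Put $e^*(x)=e(1-x)$ and $M^*(x)=M(1-x)$ in Case 213, and put $e^*=M^*=0$ in Case 231. Where $e\ne e^*$, define the continuous function
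$$F=\frac{M-M^*}{e-e^*}.$$
By Lemma \ref{flux}, $f_S(x)\to F(x)$ whenever $x<\omega$ and $e(x)>e^*(x)$.

Let $x<x'<\omega$ be rationals with $e>e^*$ on $[x,x']$. Suppose they are so close that the oscillations of $e$ and $e^*$ on $[x,x']$ add up to less than $e(x')-e^*(x')$. Then the sets $Y$ and $Y'$ of Lemma \ref{link} have size at least $c\sqrt n$. By (\ref{one}), the set $S$ has density $F(x)+o(1)$ in $Y$ and density $F(x')+o(1)$ in $Y'$. Hence $F(x)=F(x')$.

It follows that $F$ is locally constant on $\{x<\omega:e(x)>e^*(x)\}$. In Case 231 this set is $(0,1)$, so $F$ is a constant $f$. In Case 213, the mirror image gives the same conclusion on $\{x<\frac12:e(x)<e^*(x)\}$. Since $F(1-x)=F(x)$, Lemma \ref{rigid} shows again that $F$ is a constant $f$.

Now use Lemma \ref{flux} once more. Each block of $|q(t)|$ consecutive wires described there has black density $f+o(1)$. This holds uniformly for $t/2n$ in a compact subset of $\{x\in(0,\omega):e(x)\ne e^*(x)\}$, a set of full measure in $(0,\omega)$. Laying such blocks end to end, we find that $fyn+o(n)$ of the wires starting at $D_1,\dots,D_{\lfloor yn\rfloor}$ are black, uniformly for $y\le\omega$.

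In Case 231 this says that
\begin{equation}\label{density}
|S\cap[1,yn]|=fyn+o(n)\qquad\mbox{uniformly for }y\in[0,1].
\end{equation}
In Case 213 it says that $|S\cap(n-yn,n]|=fyn+o(n)$ for $y\le\frac12$. Since $\max h=O(\sqrt n)$, the permutation $\tau$ moves $O(\sqrt n)$ points across any given cut of $[n]$. So $\pi$ maps $[1,yn]$ onto $(n-yn,n]$ with $O(\sqrt n)$ exceptions, and (\ref{density}) holds in this case too.

Thus $S$ satisfies property 1 for large $n$, and $|S|/n\to f$. If the hypothesis of property 2 holds for infinitely many $n$, then $e(x_0)>e^*(x_0)$ and $f_S(x_0)\to f$. Property 2 then follows from (\ref{two}) and the lower bound on $|\P|$. This contradicts the choice of $S$.
\Bx

\noindent{\bf Proof of Theorem \ref{main}.}
Every cycle is nearly invariant, so part 3 follows from Theorem \ref{even}.

We next prove part 2, for $k\ge2$. Let $\eta>0$. Almost surely $e(x)>e^*(x)$ for some rational $x<\frac12$. So there are a number $\delta>0$ and a finite list of rationals in $(0,\frac12)$ with the following property. For large $n$, with probability at least $1-\eta$, some $x$ in the list has $q\ge3\delta\sqrt n$ at the start of its window.

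Take the first such $x$. Choose a pair from $\P(x,\delta)$ uniformly at random, and let $a,a'$ be its members in random order. Flipping the chosen switch changes neither $x$ nor $\P(x,\delta)$. It therefore preserves the joint law of $(w,a,a')$, while replacing $\pi$ by $\pi\circ(a\ a')$. We may ignore coincidences among $a,a',z_1,\dots,z_k$, which have probability $O(k^2/n)$. We conclude that
\begin{equation}\label{invariant}
\pi[a,a',z_3,\dots,z_k]\quad\mbox{and}\quad\pi[a,a',z_3,\dots,z_k]\circ(1\ 2)\quad\mbox{have the same law.}
\end{equation}

We now show that $a,a'$ may be replaced by $z_1,z_2$. List the elements of $[n]$ cycle by cycle, each cycle in the order given by $\pi$. Cut the list into $K$ intervals of nearly equal size, where $K$ is a large constant. A union of at most two intervals is nearly invariant.

Apply Theorem \ref{even} to single intervals and to unions of two, and use the symmetry between $a$ and $a'$. With high probability, conditionally on $w$, the pair $(a,a')$ falls in each ordered pair of intervals with probability $K^{-2}+o(1)$. So we can couple $(a,a')$ with $(z_1,z_2)$ so that, with high probability, $a$ shares an interval with $z_1$ and $a'$ shares one with $z_2$.

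Call two distinct intervals {\it ambiguous} if some cycle meets both without containing both. A cycle meeting $j\ge2$ intervals creates at most $2j$ ambiguous pairs, and each interval meets at most two such cycles. Hence there are at most $4K$ ambiguous pairs. With probability $1-O(k^2/K)$, the intervals containing $z_1,\dots,z_k$ are distinct and no two are ambiguous. In that event the intervals alone determine the induced permutation.

Let $n\to\infty$, then $K\to\infty$ and $\eta\to0$. By (\ref{invariant}), every subsequential limit of the law of $\pi[z_1,\dots,z_k]$ is invariant under right multiplication by $(1\ 2)$. It is also invariant under conjugation, because the $z_i$ are exchangeable. It is therefore invariant under right multiplication by every transposition, so it is uniform. This proves part 2.

For part 1, let $k_1,\dots,k_p\ge2$. The expectation of $\prod_i\sum_j(\ell_j/n)^{k_i}$ is the probability that each of $p$ independent samples, of sizes $k_1,\dots,k_p$, lies within a single cycle. By part 2, it has the same limit as for a uniform element of $S_n$. Power sums of degree at least $2$ are continuous and separate points on the compact space $\{y_1\ge y_2\ge\cdots\ge0:\ \sum y_j\le1\}$. Part 1 now follows from the Stone--Weierstrass theorem and the limit law for $S_n$.
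\Bx

\section{\large Enumeration and Other Results}

The classical results on the longest cycle of a random permutation [SL] now carry over.

\begin{cor}
Let $\alpha\in\{132,213,231,312\}$ and $\frac12\le y\le1$. The number of permutations in $S_n(\alpha)$ with a cycle longer than $yn$ is $(\log(1/y)+o(1))\,C_n$. The average length of the longest cycle is asymptotic to $\lambda n$, where $\lambda=0.6243\ldots$ is the Golomb--Dickman constant.
\end{cor}

\Pf These are the corresponding quantities for the largest part of $PD(1)$, whose distribution is continuous.
\Bx

We can also treat the refined classes of [RSZ], including the $132$-avoiding derangements, which are counted by the Fine numbers.

\begin{cor}
Let $\alpha\in\{132,213\}$ and fix $j\ge0$. Theorem \ref{main} holds with $S_n(\alpha)$ replaced by $S_n^j(\alpha)$.
\end{cor}

\Pf The generating function of [RSZ] gives $|S_n^j(\alpha)|/C_n\to\frac49(j+1)3^{-j}$; see [CP]. This limit is positive, so Theorem \ref{even} remains true when we condition on having $j$ fixed points.

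The flip used in (\ref{invariant}) changes the number of fixed points only if $a$ or $a'$ is fixed before or after the flip. This has probability $o(1)$, because the number of fixed points is tight and $|\P|\ge\delta\sqrt n/20$ with high probability. So (\ref{invariant}) holds under the conditioning, up to an error $o(1)$. The rest of the proof is unchanged.
\Bx

Thus $132$ and $231$, whose fixed points behave so differently, cannot be told apart by the limiting law of their long cycles.

Our method does not apply to $321$ or $123$. It relies on the long arcs of the stack bijection, which exchange distant cards with probability of order $m^{-3/2}$, and we have no analogue of them for monotone patterns. Heuristically, an orbit of a $321$-avoiding permutation is a random walk with steps of order $\sqrt n$. This is the band width at which long cycles first appear in the Mallows model [GP]. We therefore expect a limit other than $PD(1)$ for $321$, even though $321$ and $132$ have the same distribution of fixed points. We have not proved this.

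\section*{\large References}
\footnotesize
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

[AGL] K. Archer, C. Graves, and R. Laudone, Binary Operations on Pattern-Avoiding Cycles, arXiv:2505.04456.

[BC] M. B\'ona and M. Cory, Cyclic Permutations Avoiding Pairs of Patterns of Length Three, {\it Discrete Math. Theor. Comput. Sci.} {\bf 21}(2) (2019), \#8.

[CP] A. Chelikavada and H. Panzo, Limit Theorems for Fixed Point Biased Permutations Avoiding a Pattern of Length Three, {\it Discrete Math. Theor. Comput. Sci.} {\bf 28}(2) (2026), \#8.

[DGPS] R. Dougherty-Bliss, A. B. Galv\'an, M. A. Polley, and D. Shuster, Enumerating Separable Derangements, arXiv:2608.27583.

[DMZZ] P. Diaconis, E. Mayer-Wolf, O. Zeitouni, and M. Zerner, The Poisson--Dirichlet Law is the Unique Invariant Distribution for Uniform Split-Merge Transformations, {\it Ann. Probab.} {\bf 32} (2004), 915--938.

[Eli] S. Elizalde, Fixed Points and Excedances in Restricted Permutations, {\it Electron. J. Combin.} {\bf 18}(2), \#P29.

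[EP] S. Elizalde and I. Pak, Bijections for Refined Restricted Permutations, {\it J. Combin. Theory Ser. A} {\bf 105} (2004), 207--219.

[GP] A. Gladkich and R. Peled, On the Cycle Structure of Mallows Permutations, {\it Ann. Probab.} {\bf 46} (2018), 1114--1169.

[HRS] C. Hoffman, D. Rizzolo, and E. Slivken, Pattern-Avoiding Permutations and Brownian Excursion, Part II: Fixed Points, {\it Probab. Theory Related Fields} {\bf 169} (2017), 377--424.

[Kai] W. D. Kaigh, An Invariance Principle for Random Walk Conditioned by a Late Return to Zero, {\it Ann. Probab.} {\bf 4} (1976), 115--121.

[Kin] J. F. C. Kingman, The Population Structure Associated with the Ewens Sampling Formula, {\it Theoret. Population Biol.} {\bf 11} (1977), 274--283.

[Knu] D. Knuth, {\it The Art of Computer Programming}, vol. 1, Addison-Wesley, Reading, MA, 1968, Section 2.2.1.

[Mor] B. Morris, Improved Mixing Time Bounds for the Thorp Shuffle and $L$-Reversal Chain, {\it Ann. Probab.} {\bf 37} (2009), 453--477.

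[MP] S. Miner and I. Pak, The Shape of Random Pattern-Avoiding Permutations, {\it Adv. in Appl. Math.} {\bf 55} (2014), 86--130.

[RSZ] A. Robertson, D. Saracino, and D. Zeilberger, Refined Restricted Permutations, {\it Ann. Comb.} {\bf 6} (2002), 427--444.

[Sch] O. Schramm, Compositions of Random Transpositions, {\it Israel J. Math.} {\bf 147} (2005), 221--243.

[SL] L. A. Shepp and S. P. Lloyd, Ordered Cycle Lengths in a Random Permutation, {\it Trans. Amer. Math. Soc.} {\bf 121} (1966), 340--357.

[Vat] V. Vatter, An Assortment of Problems in Permutation Patterns: Unimodality, Equivalence, Derangements, and Sorting, {\it Discrete Math. Theor. Comput. Sci.} {\bf 28}(1) (2026), \#10.

[VS] A. M. Vershik and A. A. Shmidt, Limit Measures Arising in the Asymptotic Theory of Symmetric Groups I, {\it Theory Probab. Appl.} {\bf 22} (1977), 70--85.

\end{document}
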